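\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}

\title{A short proof of 2-point concentration for maximum sparse induced subgraphs of the binomial random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

Kamaldinov, Skorkin and Zhukovskii established 2-point concentration for two parameters of $G(n,p)$ with constant $p$: the size of a largest induced tree, and the largest $k$ for which some $k$ vertices span exactly $t(k)$ edges, where $t(k)<\varepsilon k^2$ is a smooth sequence. We deduce both results, including the two explicit values for trees, from a single one-page variance estimate. The proof counts only subgraphs without vertices of large degree, which reduces the variance to two geometric series.

\vspace{1cm}

\section{Introduction}

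Let $p\in(0,1)$ be a constant, $q=1-p$ and $b=1/q$. By the work of Bollob\'as and Erd\H{o}s~\cite{BE} and Matula~\cite{Matula}, the independence number of the binomial random graph $G(n,p)$ a.a.s.\ (with probability tending to 1) takes one of two consecutive values close to $2\log_b n$. The same behaviour is known for the sizes (numbers of vertices) of largest induced subgraphs of bounded maximum degree~\cite{FKM1} or bounded average degree~\cite{FKM2}, and of longest induced paths and cycles~\cite{DS}.\\

For induced trees, the asymptotics $2\log_b n$ goes back to Erd\H{o}s and Palka~\cite{EP}, and the two values were found in~\cite{KSZ}.

\begin{theorem}[Kamaldinov, Skorkin, Zhukovskii]
Fix $\varepsilon\in[0,1)$ and put
$$
 f_{\varepsilon}(n)=\lfloor2\log_b(enp)+2+\varepsilon\rfloor.
$$
A.a.s.\ a largest induced tree of $G(n,p)$ has $f_{\varepsilon}(n)$ or $f_{\varepsilon}(n)+1$ vertices.
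\label{th_trees}
\end{theorem}

The second result of~\cite{KSZ} concerns subgraphs with a prescribed number of edges.

\begin{theorem}[Kamaldinov, Skorkin, Zhukovskii]
Fix $R>0$ and $C>4/\ln^2 b$, and let $\varepsilon>0$ be small enough in terms of $p,R,C$. Suppose that non-negative integers $t(k)$ satisfy
$$
 t(k+1)\leq\left(1+\frac Rk\right)t(k)\quad\text{and}\quad t(k)<\varepsilon k^2
$$
for all large $k$. Then, for some $f(n)$ with $|f(n)-2\log_b n|\leq(C\varepsilon\ln\frac1\varepsilon)\ln n$, the largest $k$ for which some $k$ vertices of $G(n,p)$ span exactly $t(k)$ edges is a.a.s.\ $f(n)$ or $f(n)+1$.
\label{th_edges}
\end{theorem}

In~\cite{KSZ}, each theorem has its own long second moment computation. For trees, one estimates the number of ways to complete a forest to a tree, optimises over the number of edges of the forest, and separates many cases according to $p$ and the size of the overlap. Buitrago Oropeza~\cite{BO} follows this framework for a range of $p=o(1)$. Hofstad~\cite{Hofstad} reaches smaller $p$ with an exact formula for the number of completions. Akhmejanova, Kozhevnikov and Zhukovskii~\cite{AKZ} treat trees of bounded degree by combining such a formula with an asymptotic enumeration of these trees.

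Recently, Akhmejanova and Kozhevnikov~\cite{AK} found an argument that needs no enumeration. It gives 2-point concentration for every class with arbitrarily large members in which each large $k$-vertex member has a vertex of degree $o(k)$ whose deletion leaves a member. It uses two second moment computations, the main one with weights obtained from a conditioned random graph and with three ranges of overlaps. It covers trees, but locates the two values only up to $o(\ln n)$, and it does not apply to graphs with $\Theta(k^2)$ edges.\\

Our aim is a simpler proof of both theorems. Almost all trees on $k$ vertices, and almost all graphs with $k$ vertices and $t(k)$ edges, have maximum degree at most $\delta k$ for a small constant $\delta$. So we may count only such graphs without changing the asymptotics of the expectation. In Section~\ref{degrees}, we show that the second moment method works for {\it every} family with this degree bound. No further information about the family is used, and nothing has to be optimised. Theorems~\ref{th_trees} and~\ref{th_edges} then follow from first moment computations, given in Sections~\ref{trees} and~\ref{edges}.

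The ingredients have precedents. The scheme is that of~\cite{BE,Matula}, and a variance estimate of the same kind for constant maximum degree is in~\cite{FKM1}. Discarding atypical subgraphs before taking the second moment is a standard device, used for related problems in~\cite{BBSV,Hofstad}, and in~\cite{AKZ} a lower bound for all trees is derived from those for trees of bounded degree. The fact that a vertex rarely has few neighbours in the overlap is applied in~\cite{AK} to the one deleted vertex. Our contribution is the observation that the cutoff $\delta k$ is loose enough to cost nothing, and yet tight enough to apply this fact to all vertices outside the overlap at once.\\

{\it Remark 1}. In~\cite{KSZ}, Theorem~\ref{th_trees} is stated for some $\varepsilon>0$, and Theorem~\ref{th_edges} under the stronger assumption $|t(k+1)/t(k)-1|\leq R/k$.\\

{\it Remark 2}. The arXiv version of~\cite{KSZ} has $3$ in place of our $C$. Theorem~\ref{th_edges} allows this value when $\ln^2b>4/3$, in particular for $p\geq0.69$. For general $p$ the printed constant needs correcting: in Section~\ref{constant}, we show that $4/\ln^2b$ cannot be lowered and that, for small $p$, the statement with $3$ fails for every $\varepsilon$. This affects only the estimate of $f(n)$, not the concentration.

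\section{Induced subgraphs with small degrees}
\label{degrees}

From now on, $G=G(n,p)$, $n$ is large, and $L=\log_b n$, so that $q^L=1/n$. Fix $\delta=\delta(p)\in(0,1)$ such that
\begin{equation}
 p^{-\delta}\leq b^{1/12}\quad\text{and}\quad\delta^{-\delta}(1+b\delta)\leq b^{1/12}.
\label{delta}
\end{equation}
This is possible because both left-hand sides tend to 1 as $\delta\to0$.

\begin{claim}
Let $k=k(n)\leq3L$, and let $\mathcal F=\mathcal F(n)$ be an isomorphism-closed family of $k$-vertex graphs with maximum degree at most $\delta k$. Let $Y$ count the $k$-sets that induce a member of $\mathcal F$ in $G$. If ${\sf E}Y\to\infty$, then a.a.s.\ $Y>0$.
\label{main}
\end{claim}

{\it Proof.} Since $b^{k/12}\leq n^{1/4}$, the first inequality in~(\ref{delta}) gives $p^{\delta k}\geq n^{-1/4}$. The second one, together with Markov's inequality, gives, for $\ell\leq k$ and $\xi\sim\mathrm{Bin}(\ell,p)$,
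\begin{equation}
 {\sf P}(\xi\leq\delta k)\leq\delta^{-\delta k}\,{\sf E}\delta^{\xi}=\delta^{-\delta k}(q+p\delta)^{\ell}\leq n^{1/4}q^{\ell}.
\label{tail}
\end{equation}

Call the sets counted by $Y$ {\it good}, and let $\rho={\sf E}Y/\binom nk$ be the probability that a given $k$-set is good. Fix a $k$-set $A$. Two sets with at most one common vertex induce independent graphs, so
$$
 \mathrm{Var}\,Y\leq{\sf E}Y\sum_{\ell=2}^kS_{\ell},\qquad S_{\ell}=\sum_{B:\,|A\cap B|=\ell}{\sf P}(B\text{ is good}\mid A\text{ is good}),
$$
where $B$ runs over $k$-sets. Put $\theta=k^2n^{-1/12}=o(1)$.\\

{\it Small overlaps: $\ell\leq4L/3$.} Condition on $G[A]$ being any particular member of $\mathcal F$, and let $H$ be the graph it induces on $A\cap B$. It has at most $\delta k\ell$ edges and at most $\ell^2/2$ non-edges. As $G[B]$ depends on $G[A]$ only through $G[A\cap B]$, the conditional probability that $B$ is good is at most
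$$
 \frac{\rho}{{\sf P}(G[A\cap B]=H)}\leq\rho\left(p^{-\delta k}q^{-\ell/2}\right)^{\ell}\leq\rho\left(n^{1/4+2/3}\right)^{\ell}.
$$
There are at most $\binom k\ell\binom{n-\ell}{k-\ell}\leq(k^2/n)^{\ell}\binom nk$ sets $B$. Hence $S_{\ell}\leq\theta^{\ell}\,{\sf E}Y$.\\

{\it Large overlaps: $\ell>4L/3$.} If $B$ is good, then each of the $k-\ell$ vertices of $B\setminus A$ has at most $\delta k$ neighbours in $A\cap B$. These $k-\ell$ events are independent of each other and of $G[A]$. By~(\ref{tail}), each has probability at most $n^{1/4-4/3}$. There are at most $(kn)^{k-\ell}$ sets $B$. Hence $S_{\ell}\leq\theta^{k-\ell}$.\\

Summing the two geometric series and applying Chebyshev's inequality, we obtain
$$
 {\sf P}(Y=0)\leq\frac{\mathrm{Var}\,Y}{({\sf E}Y)^2}\leq\frac{1}{1-\theta}\left(\theta^2+\frac1{{\sf E}Y}\right)\to0.\quad\Box
$$

\section{Largest induced trees}
\label{trees}

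We prove Theorem~\ref{th_trees}. Recall that the Pr\"ufer code is a bijection between the trees on $\{1,\ldots,k\}$ and the words in $\{1,\ldots,k\}^{k-2}$, under which each vertex $v$ occurs $\deg v-1$ times (see~\cite{Moon}).

Write $X_k$ for the number of $k$-sets inducing a tree in $G$, and put $k^*=2\log_b(enp)+3$. For $k=\Theta(\ln n)$, Stirling's formula gives
\begin{equation}
\begin{split}
 {\sf E}X_k&=\binom nk k^{k-2}p^{k-1}q^{\binom{k-1}2}\\
 &=\Theta(k^{-5/2})\left(enp\,q^{(k-3)/2}\right)^k=\Theta(k^{-5/2})\,b^{k(k^*-k)/2}.
\end{split}
\label{tree_mean}
\end{equation}

If $k=f_{\varepsilon}(n)+2$, then $k>k^*$, so ${\sf E}X_k\to0$ and a.a.s.\ $X_k=0$. This also excludes larger induced trees, since deleting leaves would reduce such a tree to $k$ vertices.

If $k=f_{\varepsilon}(n)$, then $k^*-k\geq1-\varepsilon$, so ${\sf E}X_k\to\infty$ by~(\ref{tree_mean}). A vertex of degree greater than $\delta k$ occurs at least $d=\lfloor\delta k\rfloor$ times in the Pr\"ufer code. The proportion of trees having such a vertex is therefore at most
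$$
 k\binom{k-2}{d}k^{-d}\leq\frac{k}{d!}\to0.
$$
Let $\mathcal F$ consist of the remaining trees. All trees on a given $k$-set are equally likely to be induced, so ${\sf E}Y\sim{\sf E}X_k\to\infty$. By Claim~\ref{main}, a.a.s.\ $G$ has an induced tree on $k$ vertices.$\quad\Box$

\section{Largest induced subgraphs with $t(k)$ edges}
\label{edges}

We turn to Theorem~\ref{th_edges}. Put $\eta=\varepsilon\ln\frac1\varepsilon+b\varepsilon$, and take $\varepsilon$ so small that
\begin{equation}
 9\varepsilon\leq\min\{p,\delta\},\qquad8\eta\leq\ln b,\qquad e^{R\eta}\leq(1-3\varepsilon)b^{1/4}.
\label{eps}
\end{equation}
Below, $k$ is large, $K=\binom k2$ and $t=t(k)$. In particular, $t\leq3\varepsilon K\leq pK$ and
\begin{equation}
 \frac{(bk^2)^t}{t!}=\varepsilon^{-t}\,\frac{(b\varepsilon k^2)^t}{t!}\leq e^{\eta k^2}.
\label{entropy}
\end{equation}

\subsection{Estimating the expectation}

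Now $X_k$ denotes the number of $k$-sets spanning exactly $t(k)$ edges. Thus ${\sf E}X_k=\binom nk\beta(K,t)$, where $\beta(N,j)=\binom Njp^jq^{N-j}$. We have
\begin{equation}
 \frac{\beta(N+1,j)}{\beta(N,j)}=\frac{q}{1-j/(N+1)},\qquad\frac{\beta(N,j+1)}{\beta(N,j)}=\frac{(N-j)p}{(j+1)q}.
\label{ratios}
\end{equation}
In particular, $\beta(N,j)$ increases in $j$ on $[0,pN]$. Together with~(\ref{entropy}), this yields $q^K\leq\beta(K,t)\leq q^Ke^{\eta k^2}$, and so
\begin{equation}
 \left(\frac nk\,q^{k/2}\right)^k\leq{\sf E}X_k\leq\left(nq^{(k-1)/2}e^{\eta k}\right)^k.
\label{edge_mean}
\end{equation}

Define $f=f(n)$ as the largest $k\leq n$ with ${\sf E}X_k\geq\ln n$. By the lower bound in~(\ref{edge_mean}), $k=\lfloor2\log_b(n/L^2)\rfloor$ has this property. The upper bound must be at least 1 at $k=f$. Hence
$$
 2L-O(\ln\ln n)\leq f\leq\frac{2L+1}{1-2\eta/\ln b}=2L+\frac{4\eta\ln n}{(\ln b-2\eta)\ln b}+O(1).
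$$
By~(\ref{eps}), $f\leq3L$. Since $\eta\sim\varepsilon\ln\frac1\varepsilon$ as $\varepsilon\to0$ and $C>4/\ln^2b$, we also get $|f-2L|\leq(C\varepsilon\ln\frac1\varepsilon)\ln n$ when $\varepsilon$ is small enough.

\subsection{The upper bound}

Using~(\ref{ratios}), we pass from $\beta(K,t)$ to $\beta(K+k,t(k+1))$ in unit steps. Raising the first argument to $K+k$ multiplies $\beta$ by at most $(q/(1-3\varepsilon))^k$. If $t(k+1)\leq t$, changing the second argument does not increase $\beta$. Otherwise, $t\geq1$ and the change takes at most $Rt/k$ steps, each contributing a factor of at most $bk^2/t$. By~(\ref{entropy}), their product is at most $(bk^2/t)^{Rt/k}\leq e^{R\eta k}$. Thus, by~(\ref{eps}), for all $f\leq k<n$,
$$
 \frac{{\sf E}X_{k+1}}{{\sf E}X_k}\leq n\left(\frac{qe^{R\eta}}{1-3\varepsilon}\right)^k\leq nq^{3f/4}\leq n^{-1/3}.
$$
As ${\sf E}X_{f+1}<\ln n$, it follows that $\sum_{k\geq f+2}{\sf E}X_k=O(n^{-1/3}\ln n)$. So a.a.s.\ $X_k=0$ for all $k\geq f+2$ simultaneously.

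\subsection{The lower bound}

Let $k=f$ and $d=\lceil\delta k\rceil$. In a uniformly random graph with $k$ labelled vertices and $t$ edges, $d$ given pairs are all edges with probability at most $(t/K)^d\leq(3\varepsilon)^d$. The proportion of these graphs having a vertex of degree greater than $\delta k$ is therefore at most
$$
 k\binom kd(3\varepsilon)^d\leq k\left(\frac{3e\varepsilon}{\delta}\right)^d\leq k\left(\frac e3\right)^d\to0.
$$
Let $\mathcal F$ consist of the remaining ones. All graphs with $t$ edges on a given $k$-set are equally likely to be induced, so ${\sf E}Y\sim{\sf E}X_f\to\infty$. By Claim~\ref{main}, a.a.s.\ $X_f>0$. Theorem~\ref{th_edges} is proved.$\quad\Box$

\subsection{The constant $C$}
\label{constant}

This subsection only justifies Remark~2. Let $R=3$, let $\varepsilon$ satisfy~(\ref{eps}), and take $t(k)=\lceil\varepsilon k^2\rceil-1$, which also meets the two-sided assumption of~\cite{KSZ}. We have shown that the maximum is a.a.s.\ $f$ or $f+1$. Put $\eta'=\varepsilon\ln\frac{p}{2\varepsilon}>0$. Since $\beta(K,t)\geq(pK/t)^tq^K$, for $k=\Theta(\ln n)$ we have ${\sf E}X_k\geq(n^{1-o(1)}q^{k/2}e^{\eta'k})^k$. By the definition of $f$,
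\begin{equation}
 f-2L\geq\left(\frac{4\eta'}{\ln^2b}-o(1)\right)\ln n.
\label{shift}
\end{equation}
As $\eta'\sim\varepsilon\ln\frac1\varepsilon$ when $\varepsilon\to0$, Theorem~\ref{th_edges} fails for every $C<4/\ln^2b$.

For small $p$, no choice of $\varepsilon$ makes $C=3$ admissible. Indeed, $\ln b\sim p$ as $p\to0$, so (\ref{delta}) and~(\ref{eps}) hold with $\delta=p^{5/4}$ and every $\varepsilon\leq p^{3/2}$. For these $\varepsilon$, we have $4\eta'\geq\varepsilon\ln\frac1\varepsilon$, so the coefficient $4\eta'/\ln^2b$ in~(\ref{shift}) exceeds $3\varepsilon\ln\frac1\varepsilon$. For $\varepsilon=p^{3/2}$, it even exceeds $3/e=\max_{x>0}3x\ln\frac1x$, so the corresponding sequence is a counterexample for all larger $\varepsilon$ too.

\end{document}
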